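\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\nl}{\mathcal{E}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\pol}{\mathscr{P}}
\newcommand{\p}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Maximality and Rigidity for Triangles and Quadrilaterals]{An Elementary Proof of Riesz-type Maximality and Rigidity for Triangles and Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

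\begin{document}

\begin{abstract}
Bonacini, Cristoferi, and Topaloglu showed that the equilateral triangle and the square are the only triangle and quadrilateral that maximize a Riesz-type energy at fixed area, and the only ones that are stationary at fixed area or at fixed perimeter. We deduce all these statements from one elementary identity for the force between two parallel chords. The proof needs no shape derivative, regularization, rearrangement inequality, or limit of polygons. It applies to every strictly decreasing, locally integrable radial kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the interaction energy and the potential of a polygon $\p\subset\R^2$,
\[
\nl(\p)\defeq\int_\p\int_\p K(|x-y|)\dd x\dd y,
\qquad
v_\p(x)\defeq\int_\p K(|x-y|)\dd y .
\]
Of the kernel $K\colon(0,\infty)\to\R$ we ask only that
\begin{enumerate}[label=(K\arabic*)]
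\item\label{K1} $K$ is strictly decreasing;
\item\label{K2} $\int_0^1|K(r)|\,r\dd r<\infty$.
\end{enumerate}
Examples are $r^{-\alpha}$ with $0<\alpha<2$, and $-\log r$. Since $K(|\cdot|)\in L^1_{\mathrm{loc}}(\R^2)$, the potential is continuous and
\begin{equation}\label{eq:bound}
\sup_{x\in\p}\int_\p\bigl|K(|x-y|)\bigr|\dd y<\infty .
\end{equation}

By Riesz's rearrangement inequality, no set has more energy than the disk of the same area. Bonacini, Cristoferi, and Topaloglu \cite{BCT} asked whether the regular polygon plays the role of the disk in the class $\pol_N$ of simple, possibly nonconvex, $N$-gons. They proved the three theorems below for kernels that are in addition nonnegative and of class $C^1$. Our purpose is to give a simpler proof of all three.

\begin{theorem}\label{thm1}
Let $N\in\{3,4\}$, let $\p\in\pol_N$, and let $\p^*$ be a regular $N$-gon of the same area. Then $\nl(\p)\leq\nl(\p^*)$, with equality only if $\p$ is regular.
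\end{theorem}

The other two theorems deal with stationary polygons. Label the vertices $P_1,\dots,P_N$ counterclockwise, with indices modulo $N$, and let $\theta_i\in(0,2\pi)$ be the interior angle at $P_i$. For the side $S_i$ from $P_i$ to $P_{i+1}$ we write
\begin{itemize}
\item $\ell_i$ for its length and $M_i$ for its midpoint,
\item $\tau_i\defeq(P_{i+1}-P_i)/\ell_i$ for its unit tangent and $\nu_i$ for its outer unit normal,
\item $\rho_i(x)\defeq(M_i-x)\cdot\tau_i$ for the signed distance of $x\in S_i$ from $M_i$, positive towards $P_i$.
\end{itemize}
The \emph{sliding} and \emph{tilting} conditions of \cite{BCT} at fixed area are, respectively,
\begin{gather}
\int_{S_i}v_\p\dd\Hone=\mu\,\ell_i\qquad\text{for all }i,\label{eq:sliding}\\
\int_{S_i}v_\p\,\rho_i\dd\Hone=0\qquad\text{for all }i,\label{eq:tilting}
\end{gather}
where $\mu\in\R$ does not depend on $i$. They express stationarity when a side is moved parallel to itself or turned about its midpoint, but we shall use them only as identities.

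\begin{theorem}\label{thm2}
A triangle satisfying \eqref{eq:tilting} is equilateral. A quadrilateral satisfying \eqref{eq:sliding} and \eqref{eq:tilting} is a square.
\end{theorem}

At fixed perimeter the two conditions become
\begin{gather}
\int_{S_i}v_\p\dd\Hone=\sigma\bigl(\psi(\theta_i)+\psi(\theta_{i+1})\bigr)\qquad\text{for all }i,\label{eq:sliding2}\\
\int_{S_i}v_\p\,\rho_i\dd\Hone=\frac{\sigma\ell_i}{2}\bigl(\psi(\theta_i)-\psi(\theta_{i+1})\bigr)\qquad\text{for all }i,\label{eq:tilting2}
\end{gather}
where $\sigma>0$ is a constant and $\psi(\theta)\defeq\cot(\theta/2)=\cot\theta+1/\sin\theta$.

\begin{theorem}\label{thm3}
A triangle satisfying \eqref{eq:tilting2} is equilateral. A quadrilateral satisfying \eqref{eq:sliding2} and \eqref{eq:tilting2} is a square.
\end{theorem}

In \cite{BCT}, Theorem~\ref{thm1} is obtained from the one-dimensional Riesz inequality, its equality case, and the infinite sequences of Steiner symmetrizations of P\'olya and Szeg\H{o} \cite{PS}. He, Li, Wei, and Yang \cite{HLWY} gave a second proof without infinite sequences. It rests on a shape derivative formula along stretching flows, on reflection comparisons for the potential, and on continuous Steiner symmetrization.

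For Theorems~\ref{thm2} and~\ref{thm3}, triangles yield to a short reflection argument modelled on work of Fragal\`a and Velichkov \cite{FV}, and the difficulty lies with quadrilaterals. There the proof in \cite{BCT} establishes a first variation formula and expresses the motion of a vertex through sliding and tilting. It then bounds the derivative of a regularized energy from below, uniformly in the regularization and in two separate configurations, and it ends with a reflection argument. We know of no other proof for general kernels. Bogosel, Bucur, and Fragal\`a \cite{BBF} obtained rigidity at fixed area for every $N$ when the kernel has small support. They also showed that regular polygons need not be maximizers for even $N\geq6$.

\medskip

Our proof of Theorems~\ref{thm2} and~\ref{thm3} never deforms the polygon. Cut $\p$ into horizontal chords, and let $c(s)$ be the abscissa of the midpoint of the chord at height $s$. The difference between the values of $v_\p$ at the two ends of a chord is the total horizontal force on it. Any two chords pull their midpoints towards each other, with equal and opposite forces. Hence the integral of $c$ against the force is negative unless $c$ is constant. But $c$ is affine along each side, so the hypotheses evaluate this integral, and show that it is nonnegative. This one argument covers both constraints, triangles, convex and nonconvex quadrilaterals, and the passage from the rhombus to the square. The sign of the force also shows that moving the midpoints towards a common axis raises the energy. Finitely many such moves, five for a quadrilateral, give Theorem~\ref{thm1}.

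Several ingredients come from earlier work. The reduction to pairs of intervals and the sign of their interaction are due to Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY}. They are central in \cite{BCT}, where a velocity proportional to $c$ is used in one of the two configurations. Proving rigidity by evaluating one integral in two ways follows G\'omez-Serrano, Park, Shi, and Yao \cite{GPSY}. Our moves are the continuous symmetrizations of \cite{PS}, whose effect on $\nl$ is also established in \cite{HLWY}, and the reduction of a quadrilateral to a rectangle is that of \cite{PS}. Such symmetrizations were applied to eigenvalues of triangles by Siudeja \cite{Siu} and Solynin \cite{Sol}. Stopping a move when a side has the right length imitates the classical smoothing proof of the arithmetic--geometric mean inequality. What we add is the direct use of the boundary conditions through the identities \eqref{eq:force} and \eqref{eq:virial}, which makes the variational apparatus, the quantitative estimates, and the distinction between configurations unnecessary. No result from the literature is used below.

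\medskip\noindent\textit{Structure of the paper.}
Section~\ref{sec:chords} computes the force between two chords, and Section~\ref{sec:max} deduces Theorem~\ref{thm1}. Section~\ref{sec:over}, which is independent of Section~\ref{sec:max}, proves Theorems~\ref{thm2} and~\ref{thm3} together.

\section{Attraction between parallel chords}\label{sec:chords}

We place polygons in one of two positions (see Figure~\ref{fig:positions}):
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $\p$ is a triangle or a parallelogram with a horizontal side;
\item\label{II} $\p$ is a quadrilateral with a horizontal interior diagonal, and thus consists of two triangles on opposite sides of that diagonal.
\end{enumerate}
Every quadrilateral, convex or not, has an interior diagonal. In both positions
\[
\p=\bigl\{(x_1,s)\,:\,s\in J,\ |x_1-c(s)|\leq r(s)\bigr\},
\]
where $J$ is a compact interval, $c$ and $r$ are continuous, and $r>0$ in the interior of $J$. The functions $c$ and $r$ are affine in position \ref{I}, and affine on either side of the diagonal in position \ref{II}.

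In position \ref{I}, $c$ is constant exactly when $\p$ is an isosceles triangle with horizontal base or a rectangle. In position \ref{II}, $c$ is constant exactly when the two vertices off the diagonal lie on its perpendicular bisector, and then $\p$ is a convex kite.

For $\lambda\in[0,1]$ let $\p^\lambda$ be the polygon obtained by replacing $c$ with $\lambda c$. It has the same area as $\p=\p^1$, and $\p^0$ is the Steiner symmetral of $\p$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,line join=round]
\filldraw[fill=blue!8,thick] (0,0)--(4,0)--(0.6,3)--cycle;
\draw[dashed] (2,0)--(0.6,3);
\draw[very thick,blue] (0.3,1.5)--(2.3,1.5);
\fill (1.3,1.5) circle (2pt);
\node at (2,-0.5) {(I)};
\begin{scope}[xshift=7.5cm]
\filldraw[fill=blue!8,thick] (0,1)--(-0.6,0)--(4,1)--(-1,3)--cycle;
\draw[dotted] (0,1)--(4,1);
\draw[dashed] (-1,3)--(2,1)--(-0.6,0);
\draw[very thick,blue] (-0.5,2)--(1.5,2);
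\fill (0.5,2) circle (2pt);
\node at (1.5,-0.5) {(II)};
\end{scope}
\end{tikzpicture}
\caption{The two positions. The midpoints $(c(s),s)$ of the horizontal chords trace the dashed lines.}\label{fig:positions}
\end{figure}

\begin{lemma}\label{lem:force}
Let $k\colon\R\to\R$ be even and strictly decreasing on $[0,\infty)$, let $p,q>0$, and set
\[
W(d)\defeq\int_{d-p}^{d+p}\int_{-q}^{q}k(\xi-\eta)\dd\eta\dd\xi .
\]
Then $W\in C^1(\R)$ and
\begin{equation}\label{eq:force}
W'(d)=\int_{-q}^{q}\bigl[k(d+p-\eta)-k(d-p-\eta)\bigr]\dd\eta
=\int_{|p-q|}^{p+q}\bigl[k(u+d)-k(u-d)\bigr]\dd u .
\end{equation}
In particular, $W'(d)$ is symmetric in $p,q$ and odd in $d$, and $d\,W'(d)<0$ for $d\neq0$.
\end{lemma}

\begin{proof}
Since $k$ is locally bounded, the inner integral in $W$ is continuous in $\xi$. This gives the regularity and the first equality. Substituting $u=p-\eta$ in the first term and $u=p+\eta$ in the second, we get the integral of $k(u+d)-k(u-d)$ from $p-q$ to $p+q$. This integrand is odd in $u$, so the lower limit may be replaced by $|p-q|$. It is also odd in $d$, and it is negative for $u,d>0$ because then $u+d>|u-d|$.
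\end{proof}

\begin{proposition}\label{prop:main}
Let $\p$ be in position \ref{I} or \ref{II}, and suppose that $c$ is not constant. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\nl(\p^\lambda)>\nl(\p)$ for every $\lambda\in[0,1)$;
\item\label{b} $\displaystyle V\defeq\int_J c(s)\bigl[v_\p(c(s)+r(s),s)-v_\p(c(s)-r(s),s)\bigr]\dd s<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For distinct $s,t$ in the interior of $J$, let $W_{s,t}$ be the function of Lemma~\ref{lem:force} with
\[
k(u)=K\bigl(\sqrt{u^2+(s-t)^2}\bigr),\qquad p=r(s),\qquad q=r(t).
\]
Since $c$ is continuous and not constant, $c(s)\neq c(t)$ on a subset of $J\times J$ of positive measure. Each use of Fubini's theorem below is justified by \eqref{eq:bound}.

To prove \ref{a}, write
\[
\nl(\p^\lambda)=\int_J\int_J W_{s,t}\bigl(\lambda(c(s)-c(t))\bigr)\dd s\dd t .
\]
By Lemma~\ref{lem:force}, the integrand is strictly decreasing in $\lambda\in[0,1]$ where $c(s)\neq c(t)$. Elsewhere it does not depend on $\lambda$.

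To prove \ref{b}, set $F(s,t)\defeq W_{s,t}'(c(s)-c(t))$. The first expression in \eqref{eq:force} shows that the bracket in $V$ equals $\int_JF(s,t)\dd t$, and the second shows that $F(t,s)=-F(s,t)$. Therefore
\begin{equation}\label{eq:virial}
V=\int_J\int_J c(s)F(s,t)\dd s\dd t=\frac12\int_J\int_J\bigl(c(s)-c(t)\bigr)F(s,t)\dd s\dd t .
\end{equation}
By Lemma~\ref{lem:force}, the last integrand is negative where $c(s)\neq c(t)$. Elsewhere it vanishes.
\end{proof}

\section{Maximality in finitely many symmetrizations}\label{sec:max}

A \emph{move} along a side or an interior diagonal consists in making that segment horizontal, so that $\p$ is in position \ref{I} or \ref{II}, and passing to some $\p^\lambda$. The move is \emph{full} if $\lambda=0$. By Proposition~\ref{prop:main}\ref{a}, a move either produces a congruent polygon or strictly increases the energy.

\begin{proof}[Proof of Theorem~\ref{thm1}]
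It suffices to reach $\p^*$ from $\p$ in finitely many moves. The assumptions \ref{K1} and \ref{K2} are invariant under scaling, so we may suppose that $\p^*$ has sides of length $1$. We use the following observation.
\begin{itemize}
\item[$(*)$] If two sides meeting at the unique highest vertex of $\p$ have lengths $\ell\leq1\leq\ell'$, then some $\p^\lambda$ has a side of length $1$.
\end{itemize}
Indeed, the two lengths depend continuously on $\lambda$ and are equal at $\lambda=0$.

\medskip\noindent\emph{Quadrilaterals.}
A full move along an interior diagonal gives a convex kite. A full move along the axis of the kite gives a rhombus, and a full move along a side of the rhombus gives a rectangle. Its area is $1$, so its sides satisfy $\ell\leq1\leq\ell'$. Center it at the origin with a diagonal horizontal. Then $c$ is odd and $r$ is even, so every move along this diagonal gives a parallelogram. By $(*)$ one of these parallelograms has a side of length $1$, and a full move along that side gives the unit square.

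\medskip\noindent\emph{Triangles.}
The area is now $\sqrt3/4$. A full move along a side of length $a$ therefore gives a triangle with sides $a,b,b$, where
\[
b^2=\frac{a^2}{4}+\frac{3}{4a^2}=1+\frac{(a^2-1)(a^2-3)}{4a^2}.
\]
If $a^2>3$, then $b^2<a^2/3$, so after finitely many moves there is a side with $a^2\leq3$. For such a side, the second expression shows that $1$ lies between $a$ and $b$, endpoints included. Applying $(*)$ to the triangle with sides $a,b,b$, placed on a side of length $b$, we obtain a side of length $1$. A full move along it gives the equilateral triangle, since $a=1$ implies $b=1$.
\end{proof}

\section{Overdetermined problems at fixed area and fixed perimeter}\label{sec:over}

The four conditions \eqref{eq:sliding}--\eqref{eq:tilting2} are instances of the identity
\begin{equation}\label{eq:weak}
\int_{S_i}v_\p f\dd\Hone=\mu\int_{S_i}f\dd\Hone+\sigma\bigl(\psi(\theta_i)f(P_i)+\psi(\theta_{i+1})f(P_{i+1})\bigr),
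\end{equation}
with $\sigma=0$ at fixed area and $\mu=0$ at fixed perimeter. Sliding is the case $f=1$. Tilting is the case $f=\rho_i$, in which the value of $\mu$ plays no role. By linearity, sliding and tilting together give \eqref{eq:weak} for every $f$ that is affine on $S_i$, and tilting alone gives it if in addition $f(M_i)=0$.

\begin{lemma}\label{lem:test}
Let $\p$ be in position \ref{I} or \ref{II}, and let $\mu\in\R$ and $\sigma\geq0$. If $f(x_1,x_2)\defeq c(x_2)$ satisfies \eqref{eq:weak} on every nonhorizontal side, then $c$ is constant.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:main}\ref{b} it is enough to show that $V\geq0$. Let $e_1=(1,0)$. Multiply \eqref{eq:weak} by $\nu_i\cdot e_1$, which vanishes on horizontal sides, and sum over $i$. The measure $\nu_i\cdot e_1\dd\Hone$ equals $\mathrm{d}x_2$ on the right boundary and $-\mathrm{d}x_2$ on the left boundary. So the left-hand sides add up to $V$ and the terms containing $\mu$ cancel, leaving
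\[
V=\sigma\sum_i f(P_i)\,\psi(\theta_i)(\nu_{i-1}+\nu_i)\cdot e_1 .
\]
If $\sigma=0$, we are done.

For $\sigma>0$, note that $\psi(\theta_i)(\nu_{i-1}+\nu_i)=\tau_{i-1}-\tau_i$ at every vertex, convex or not. Indeed, in complex notation $\nu_j=-\ii\tau_j$ and $\tau_i=-e^{-\ii\theta_i}\tau_{i-1}$, while $-\ii\cot(\theta/2)(1-e^{-\ii\theta})=1+e^{-\ii\theta}$. Summing by parts, we get
\[
V=\sigma\sum_i\bigl(f(P_{i+1})-f(P_i)\bigr)\,\tau_i\cdot e_1 .
\]
Let $g(u)\defeq u/\sqrt{1+u^2}$. The right boundary is traversed upwards, with $\tau_i\cdot e_1=g(r'+c')$, and the left boundary downwards, with $\tau_i\cdot e_1=g(r'-c')$. Since $g$ is increasing,
\[
V=\sigma\int_J c'\,\bigl[g(r'+c')-g(r'-c')\bigr]\dd s\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm3}]
The hypotheses are invariant under rigid motions, so we may position $\p$ freely.

First let $\p$ be a triangle or a parallelogram satisfying the tilting condition \eqref{eq:tilting} or \eqref{eq:tilting2}. Make any side horizontal, and put the origin at the midpoint of the chord at half height. Then $f(x)=c(x_2)$ is affine and vanishes at the midpoints of the two nonhorizontal sides, so $c$ is constant by Lemma~\ref{lem:test}. Thus a parallelogram must be a rectangle. A triangle must be isosceles over each of its sides, and hence equilateral.

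Now let $\p$ be a quadrilateral satisfying \eqref{eq:sliding}--\eqref{eq:tilting} or \eqref{eq:sliding2}--\eqref{eq:tilting2}. Make an interior diagonal, say $P_1P_3$, horizontal. Then $f(x)=c(x_2)$ is affine on each side, so $c$ is constant by Lemma~\ref{lem:test}. Hence $\p$ is a convex kite, with $\ell_1=\ell_2$ and $\ell_3=\ell_4$. The diagonal $P_2P_4$ is therefore interior too, and the same argument gives $\ell_2=\ell_3$. So $\p$ is a rhombus. By the previous paragraph it is also a rectangle, and thus a square.
\end{proof}

\end{document}
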